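\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\bF}{{\mathbb F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Affine Kac-Moody groups]{Bounded presentations of affine Kac-Moody groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Can one bound the number of relations of an affine Kac-Moody group without going through the list of Dynkin diagrams? Capdeboscq, Kirkina and Rumynin proved, type by type, that $2$ generators and $72$ relations suffice for the simply connected groups of rank at least $3$ over finite fields, with some exceptions over $\bF_2$ and $\bF_3$. We give a short proof in which one construction serves all types. Deleting a node of the diagram leaves a finite quasisimple group, and the action of the torus allows us to restore the node with few relations. Only five groups over $\bF_2$ remain excluded.
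\end{abstract}

\maketitle

\section{Introduction}

Several infinite families of groups of Lie type are known to have presentations whose numbers of generators and relations depend neither on the rank nor on the field. For the finite quasisimple groups, other than the Ree groups ${}^2G_2(q)$, this is a theorem of Guralnick, Kantor, Kassabov and Lubotzky \cite{GKKL1,GKKL2}. Capdeboscq \cite{C1} extended it to affine Kac-Moody groups by means of the amalgam decomposition of Abramenko and M\"uhlherr \cite{AM}. Capdeboscq, Kirkina and Rumynin then obtained the explicit bound of $2$ generators and $72$ relations \cite[Theorem 1.1]{CKR}.

Our aim is to give a simpler proof of their theorem, in the following form.

\begin{theorem}\label{main}
Consider a simply connected affine Kac-Moody group $G$ over $\bF_q$ whose Dynkin diagram has $n\geq 3$ nodes. If $n=3$ and $q=2$, assume that the type is $\widetilde A_2$. Then $G$ can be presented by $2$ generators and at most $72$ relations. For $\widetilde A_2(2)$ and $\widetilde A_2(3)$, $2$ generators and $27$ relations suffice.
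\end{theorem}

This contains \cite[Theorem 1.1]{CKR}, which excludes all diagrams with a multiple bond for $q=2$ and those with a triple bond for $q=3$, and which allows $3$ generators and $29$ relations for $\widetilde A_2(2)$ and $\widetilde A_2(3)$.

The proof in \cite{CKR} covers each affine diagram in turn by suitable subdiagrams. It cancels repeated relations by keeping track of how presentations of the corresponding finite groups are contained in one another, for odd and for even $q$. This also gives sharper bounds for individual types, which we do not attempt to recover.

Here we never look inside a presentation of a finite group. We delete one node, leaving a finite quasisimple subgroup $H$, and take any presentation of $H$. By \cite{GKKL2} there is one with at most $49$ relations. In Allcock's explicit form \cite{Al} of the Abramenko--M\"uhlherr theorem, a single or double bond carries seven families of relations. We show that, once the torus acts correctly, one member of each family implies the others (two members if $q=4$). As a result, restoring an end node costs at most $21$ relations. Passing to two generators costs two more, and
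$$49+21+2=72.$$
The same construction applies to a cycle, with room to spare. We also prove that $G$ is $2$-generated, a fact which \cite{CKR} quotes from \cite{C2} and from a preprint of Capdeboscq and R\'emy.

Several of the ideas have earlier sources. Attaching a node to a large finite subgroup occurs in many of the cases in \cite{CKR}. The use of a torus to shorten Steinberg presentations is familiar from \cite{BGKLP,GKKL1}. Merging commuting generators of coprime orders is a standard device, used for instance in \cite{GKKL2}, and its combination with the theorem of Guralnick and Kantor \cite{GK} is in the spirit of \cite{C2}.

Section~\ref{background} states the results we quote and fixes the node to be deleted. Section~\ref{relative} presents $G$ relative to $H$, and Section~\ref{generation} constructs two generators. We add up the relations in Section~\ref{count}.

\section{Background results and notation}\label{background}

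We write ${}^ab=aba^{-1}$ and $[a,b]=aba^{-1}b^{-1}$. For a group $A$, let $d(A)$ be the least number of generators, and $\rho(A)$ the least number of relations in a finite presentation on any number of generators.

\subsection{Generators and relations of finite quasisimple groups}
We need the following bounds. The first three are from the journal version of \cite{GKKL2} (Theorems B, 6.1 and 4.5). The last comes from the efficient two-generator presentations of small simple groups in \cite{CHRR}, and is used only for the number $27$.

\begin{theorem}\label{finite}
\
\begin{enumerate}
\item[(a)] If $A$ is a finite quasisimple group of Lie type other than ${}^2G_2$, then $\rho(A)\leq 49$.
\item[(b)] $\rho(\SL_m(q))\leq 25$ for all $m$ and $q$.
\item[(c)] $\rho(\SL_2(q))\leq 9$ for all $q$.
\item[(d)] $\rho(\SL_3(q))\leq 3$ for $q=2,3$.
\end{enumerate}
\end{theorem}

We also recall the classical presentations
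\begin{equation}\label{small}
\begin{gathered}
\SL_2(2)=\langle a,b\mid a^2=1,\ {}^ab=b^2\rangle,\qquad
\SL_2(3)=\langle a,b\mid a^3=b^3=(ab)^2\rangle,\\
\SL_2(4)=\langle a,b\mid a^2=b^3=(ab)^5=1\rangle,
\end{gathered}
\end{equation}
which have $2$, $2$ and $3$ relations.

A subset that generates a perfect group modulo its centre generates the whole group. Hence the next result, proved for simple groups in \cite[p.~745, Corollary]{GK}, holds as stated.

\begin{theorem}[Guralnick, Kantor]\label{GK}
If $a$ is a non-central element of a finite quasisimple group $A$, then $A=\langle a,b\rangle$ for some $b\in A$.
\end{theorem}

The cost of changing generators is well known (cf.\ \cite[Lemma 2.3]{GKKL2}).

\begin{lemma}\label{tietze}
A finitely presented group $A=\langle a,b\rangle$ has a presentation on $a,b$ with at most $\rho(A)+2$ relations.
\end{lemma}

\begin{proof}
Take $A=\langle X\mid R\rangle$ with $|R|=\rho(A)$. Adjoin $a$ and $b$, with two relations expressing them in terms of $X$. For each $x\in X$ some relation $x=w_x(a,b)$ is now a consequence. Add these relations, and then remove them together with $X$ by substitution.
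\end{proof}

\subsection{Affine Kac-Moody groups and Allcock's presentation}
From now on $G$ is as in Theorem~\ref{main}, $I$ is the set of nodes of its diagram, $\bF=\bF_q$, and $\zeta$ generates $\bF^\times$. We recall some standard facts \cite{T,M}. Every real root $\alpha$ has a root subgroup $X_\alpha=\{x_\alpha(t)\mid t\in\bF\}$, and distinct root subgroups meet trivially. For a simple root $\alpha_i$, write $X_i=X_{\alpha_i}$. The group $L_i=\langle X_{\alpha_i},X_{-\alpha_i}\rangle$ is identified with $\SL_2(q)$, and in it we put
$$
x_i(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
s_i=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
h_i(r)=\begin{pmatrix}r&0\\0&r^{-1}\end{pmatrix}.
$$
The torus is the direct product of the groups $T_i=h_i(\bF^\times)$, and it acts on $X_\alpha$ through $\alpha$. For $J\subsetneq I$, the subgroup $L_J=\langle L_i\mid i\in J\rangle$ is the direct product of the simply connected finite Chevalley groups given by the components of $J$.

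Each bond of the diagram carries a list of \emph{bond relations} between elements of the two groups $L_i,L_j$ at its ends. In these, $t$ and $u$ range over $\bF$. For a single bond they are, for both orderings of $i$ and $j$,
\begin{align}
s_is_js_i&=s_js_is_j,\tag{A1}\\
{}^{s_js_i}x_j(t)&=x_i(t),\tag{A2}\\
[x_i(t),{}^{s_i}x_j(u)]&=1,\tag{A3}\\
[x_i(t),x_j(u)]&={}^{s_i}x_j(tu).\tag{A4}
\end{align}
For a double bond with $\alpha_i$ short and $\alpha_j$ long, abbreviate $y(t)={}^{s_j}x_i(t)$ and $z(t)={}^{s_i}x_j(t)$. The relations are
\begin{align}
(s_is_j)^2&=(s_js_i)^2,\tag{B1}\\
{}^{s_is_js_i}x_j(t)&=x_j(t),\qquad {}^{s_js_is_j}x_i(t)=x_i(t),\tag{B2}\\
[z(t),y(u)]&=1,\tag{B3}\\
[x_j(t),z(u)]&=1,\tag{B4}\\
[x_i(t),y(u)]&=z(-2tu),\tag{B5}\\
[x_i(t),x_j(u)]&=y(-tu)\,z(t^2u).\tag{B6}
\end{align}
In both cases there are one braid relation, two families of conjugation relations and four families of commutator relations. We shall not need the list for a triple bond.

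\begin{theorem}[{Allcock \cite[Theorem 1.1]{Al}}]\label{allcock}
For every $q$, the group $G$ is the quotient of the free product of the $L_i$, $i\in I$, by the following relations:
\begin{enumerate}
\item[(i)] $[L_i,L_j]=1$ if $i\neq j$ are not joined;
\item[(ii)] $T_i$ normalises $L_j$ and acts on it as it does in $G$, for all $i,j$;
\item[(iii)] the bond relations.
\end{enumerate}
\end{theorem}

Allcock states this with generators $s_i$ and $x_i(t)$. His relations involving a single node hold in $L_i$, and those describing conjugation by $s_i^2=h_i(-1)$ are instances of (ii).

\subsection{The deleted node}
The diagram of $G$ is either a cycle of single bonds (type $\widetilde A_{n-1}$) or a tree. In a cycle, let $0$ be any node. In a tree, let $0$ be any end node that does not lie on a triple bond. Let $\nu\in\{1,2\}$ be the number of neighbours of $0$, and set
$$
H=L_{I\setminus\{0\}},\qquad K=\langle L_i\mid i\neq 0,\ i\text{ is not joined to }0\rangle .
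$$
The diagram of $H$ is connected of rank $n-1\geq2$, and the hypothesis of Theorem~\ref{main} rules out $\Sp_4(2)$ and $G_2(2)$. Thus $H$ is quasisimple. If $\nu=2$, then $H\cong\SL_n(q)$.

\begin{lemma}\label{dK}
We have $d(K)\leq2$ if $q\geq4$, and $d(K)\leq4$ if $q\leq3$.
\end{lemma}

\begin{proof}
Only the central node of $\widetilde D_4$ has more than three neighbours. So the diagram of $K$ has at most two components, or else $K\cong\SL_2(q)^3$.

Let $q\geq4$. Then $K$ is perfect, and modulo its centre it is a product of at most three non-abelian simple groups $S_k$. By Theorem~\ref{GK}, $S_k=\langle a_k,b_k\rangle$ with $a_k$ an involution. As $S_k$ is not dihedral, $b_k^2\ne1$ and $(a_kb_k)^2\neq1$. Therefore the pairs $(a_1,b_1)$, $(b_2,a_2)$, $(b_3,a_3b_3)$ define epimorphisms from the free group of rank $2$ to the $S_k$ with distinct kernels. Since the $S_k$ are non-abelian simple, the product map is onto.

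Let $q\leq3$. Each factor of $K$ is quasisimple or one of $\SL_2(2)$, $\SL_2(3)$, $\Sp_4(2)\cong\mathrm{Sym}(6)$, so is $2$-generated. Moreover, $\SL_2(q)$ is generated by a $2$-element $a$ and an element $b$ of order $3$, so $\SL_2(q)^2$ is generated by $(a,b)$ and $(b,a)$. In all cases $d(K)\leq4$.
\end{proof}

\section{Presentation of $G$ relative to $H$}\label{relative}

We begin with an observation on finite fields.

\begin{lemma}\label{powers}
The additive group of $\bF$ is generated by the squares. If $q\neq4$, it is also generated by the cubes.
\end{lemma}

\begin{proof}
The additive span of the $m$-th powers is a subfield with at least $(q-1)/m$ non-zero elements. If it is proper, then $q$ is not prime and $(q-1)/m\leq\sqrt q-1$, that is, $q\leq(m-1)^2$.
\end{proof}

Accordingly, put $U=\{1\}$ if $q\neq4$, and $U=\{1,\zeta\}$ if $q=4$. Put $h=h_0(\zeta)$ and choose $E\subseteq L_0$ with $L_0=\langle h,E\rangle$. For $q\geq4$ we can take $|E|=1$ by Theorem~\ref{GK}, and for $q\leq3$ we take $E=\{x_0(1),s_0\}$.

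\begin{prop}\label{attach}
With this notation,
$$
\rho(G)\ \leq\ \rho(H)+\rho(L_0)+2+|E|\,\bigl(d(K)+\nu\bigr)+\nu\,\bigl(3+4|U|\bigr).
$$
\end{prop}

\begin{proof}
Let $D\subseteq H$ consist of $d(K)$ generators of $K$ and of the elements $h_j(\zeta)$, where $j$ is a neighbour of $0$. In $G$, the element $h$ normalises $H$, while $D$ normalises $L_0$ and centralises $h$. Let $\Gamma$ be the quotient of the free product $H*L_0$ by the following relations.
\begin{enumerate}
\item[(R1)] For each $c$ in a generating pair of $H$, the conjugate ${}^hc$ equals the same element of $H$ as it does in $G$.
\item[(R2)] For $c\in D$ and $e\in E$, the conjugate ${}^ce$ equals the same element of $L_0$ as it does in $G$.
\item[(R3)] For each bond at $0$, the bond relations hold for $t=1$ and $u\in U$.
\end{enumerate}
These number $2$, $|E|(d(K)+\nu)$ and $\nu(3+4|U|)$. They hold in $G$, so there is an epimorphism $\pi\colon\Gamma\to G$ which is the identity on $H$ and on $L_0$. In particular, we may regard $H$ and $L_0$ as subgroups of $\Gamma$. To prove that $\pi$ is an isomorphism, we verify the relations of Theorem~\ref{allcock} in $\Gamma$. Those not involving the node $0$ already hold in $H$.

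\smallskip
\emph{Step 1: the torus.}
By (R1), $h$ acts on $H$ as it does in $G$. In particular it commutes with $D$. Since $L_0=\langle h,E\rangle$, it follows from (R2) that $\langle D\rangle$ acts on $L_0$ as it does in $G$. The group $\langle D\rangle$ contains $K$ and all $T_i$ with $i\neq0$. Thus (i) and (ii) hold in $\Gamma$.

The $T_i$ therefore generate an abelian subgroup $T$ of $\Gamma$, which $\pi$ maps isomorphically onto the torus of $G$. For $\tau\in T$, the commutator $[s_i,\tau]$ lies in $L_i$ and has the same value as in $G$, so it lies in $T_i$. Hence each $s_i$ normalises $T$ and acts on it as in $G$. Consequently, if $w$ is a word in the $s_i$, the homomorphism $\xi(t)={}^wx_k(t)$ from $\bF$ to $\Gamma$ satisfies
\begin{equation}\label{weight}
{}^\tau\xi(t)=\xi(\alpha(\tau)t)\quad\text{for all }\tau\in T,\qquad\text{where }\alpha=w\alpha_k .
\end{equation}
We say that $\xi$ has root $\alpha$.

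Now fix a bond at $0$. Its braid relation is part of (R3).

\smallskip
\emph{Step 2: the conjugation relations.}
Each of the relations (A2), (B2) equates two homomorphisms $\bF\to\Gamma$ with the same simple root $\alpha_k$. They agree at $1$ by (R3). Conjugating by $h_k(r)$ shows that they agree at $r^2$. By Lemma~\ref{powers} they agree everywhere.

\smallskip
\emph{Step 3: a criterion for the commutator relations.}
Each remaining family has the form
$$[\xi(t),\eta(u)]=v(t,u),$$
where $\xi$ and $\eta$ have non-proportional roots $\alpha$ and $\beta$ in the root system of the bond. We claim that it holds for all $t,u$ provided that there is a subgroup $V\leq\Gamma$ such that
\begin{equation}\tag{$*$}
\text{$V$ contains all $v(t,u)$, is normalised by $T$, $\xi(\bF)$ and $\eta(\bF)$, and meets $\ker\pi$ trivially.}
\end{equation}

Let $\Omega$ be the set of pairs $(t,u)$ for which the relation holds in $\Gamma$. It always holds in $G$, and $\pi$ is injective on $V$. So $(t,u)\in\Omega$ if and only if $\xi(t)$ and $\eta(u)$ commute in $N_\Gamma(V)/V$. Since centralisers are subgroups, $\Omega$ is closed under addition in either coordinate when the other is fixed. By \eqref{weight}, it is also stable under $(t,u)\mapsto(\alpha(\tau)t,\beta(\tau)u)$ for $\tau\in T$.

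Let $m=3$ for a single bond and $m=2$ for a double bond. There is an element $\lambda$ of the coroot lattice with $\alpha(\lambda)=0$ and $\beta(\lambda)=m$. Indeed, in $A_2$ take $2\beta^\vee-\alpha(\beta^\vee)\alpha^\vee$. In $B_2$ there is a root $\gamma$ orthogonal to $\alpha$; then $\beta(\gamma^\vee)\in\{\pm1,\pm2\}$, and we take a multiple of $\gamma^\vee$.

By (R3), $\Omega$ contains $(1,u)$ for $u\in U$. Applying $\tau=\lambda(r)$, we find that it contains $(1,r^mu)$ for all $r\in\bF^\times$ and $u\in U$. By Lemma~\ref{powers} and the choice of $U$, it contains $\{1\}\times\bF$. Applying $\tau=\alpha^\vee(r)$, we find that it contains $\{r^2\}\times\bF$. Hence $\Omega=\bF\times\bF$, as claimed.

\smallskip
\emph{Step 4: the choice of $V$.}
For (A3), (B3) and (B4) take $V=1$. These relations are now available. Below we also use that $s_i^2$ and $s_j^2$ lie in $T$, and so normalise $X_i$ and $X_j$.

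For (A4) take $V={}^{s_i}X_j$. By (A2) this equals ${}^{s_j}X_i$, so the two versions of (A3) say that $X_i$ and $X_j$ centralise it. Thus $(*)$ holds.

For a double bond, let $Y={}^{s_j}X_i$ and $Z={}^{s_i}X_j$. By (B2), $s_i$ normalises $Y$ and $s_j$ normalises $Z$. Conjugating the relation $[Z,Y]=1$ of (B3) by $s_j^{-1}$ and by $s_i^{-1}$ gives
$$[Z,X_i]=1\qquad\text{and}\qquad[X_j,Y]=1.$$
So $V=Z$ satisfies $(*)$ for (B5), and (B5) holds. The subgroup $YZ$ is then normalised by $X_i$, by (B5), and centralised by $X_j$, by (B4). It meets $\ker\pi$ trivially, because $Y$ and $Z$ map isomorphically onto distinct root subgroups of $G$. So $V=YZ$ satisfies $(*)$ for (B6). This completes the proof.
\end{proof}

\section{$2$-Generation of $G$}\label{generation}

One element of order $3$ is enough to generate $G$ together with $H$, whatever the field. Put
$$g=x_0(1)s_0=\begin{pmatrix}-1&1\\-1&0\end{pmatrix}\in L_0 .$$

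\begin{lemma}\label{three}
The element $g$ has order $3$, and $G=\langle H,g\rangle$.
\end{lemma}

\begin{proof}
The first assertion is a matrix calculation. Let $M=\langle H,g\rangle$ and let $k$ be a neighbour of $0$. Since $X_{-\alpha_0}$ commutes with $X_k$, the lower triangular subgroup $B$ of $L_0$ normalises $X_k$. Comparing second columns, we see that $gB=s_0B$ and $g^2B=x_0(1)B$. Hence $M$ contains ${}^{s_0}X_k$ and ${}^{x_0(1)}X_k$.

If the bond between $0$ and $k$ is single, (A2) gives $X_0={}^{s_ks_0}X_k\leq M$. If it is double, apply (B6) to the commutator of $x_0(1)$ and $x_k(t)$, which lies in $M$. One of its two factors lies in ${}^{s_0}X_k$, so the other lies in $M$. That factor is ${}^{s_k}x_0(-t)$ or ${}^{s_k}x_0(t^2)$. By Lemma~\ref{powers}, again $X_0\leq M$. In both cases $M$ contains $\langle X_0,g\rangle=L_0$.
\end{proof}

\begin{prop}\label{two}
The group $G$ is generated by two elements.
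\end{prop}

\begin{proof}
It suffices to find $f\in G$ such that $G=\langle H,f\rangle$ and some power $a$ of $f$ is a non-central element of $H$. For then $H=\langle a,b\rangle$ for some $b$ by Theorem~\ref{GK}, and $G=\langle f,b\rangle$.

Suppose that $H$ has a non-central $2$-element $a$ which centralises $L_0$. Then both $a$ and $g$ are powers of $f=ag$, and we are done by Lemma~\ref{three}. Unless the type is $\widetilde A_2$, some node $k\neq0$ is not joined to $0$, and we take $a=s_k$. In type $\widetilde A_2$ with $q$ odd, we take $a=h_1(-1)h_2(-1)$. This is $\mathrm{diag}(-1,1,-1)$ in $H=\SL_3(q)$, and $\alpha_0(a)=1$.

There remains $\widetilde A_2$ with $q$ even. Let $\theta=\alpha_1+\alpha_2$ and $\delta=\alpha_0+\theta$. By the Chevalley relations of $G$, the root subgroups $X_{\gamma+k\delta}$, with $\gamma\in\{\alpha_1,\alpha_2,\theta\}$ and $k\in\mathbb Z$, commute with one another except that
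$$[x_{\alpha_1+k\delta}(t),x_{\alpha_2+l\delta}(u)]=x_{\theta+(k+l)\delta}(tu).$$
Take $f=x_{\alpha_1+\delta}(1)\,x_{\alpha_2-\delta}(1)$. Then
$$f^2=x_\theta(1),\qquad [f,x_1(u)]=x_{\theta-\delta}(u),\qquad [f,x_2(u)]=x_{\theta+\delta}(u).$$
The first of these is a non-central element of $H$. Further, $\theta-\delta=-\alpha_0$, and the reflection in $\theta$, which is induced by an element of $H$, takes $\theta+\delta$ to $\alpha_0$. Hence $\langle H,f\rangle$ contains $X_{\pm\alpha_0}$ and equals $G$.
\end{proof}

\section{Counting the relations}\label{count}

\begin{proof}[Proof of Theorem~\ref{main}]
Insert Theorem~\ref{finite}(c), the presentations \eqref{small} and Lemma~\ref{dK} into Proposition~\ref{attach}. The resulting upper bounds are recorded in Table~\ref{cost}.

\begin{table}[ht]
\caption{Upper bounds for the cost of restoring the node $0$}\label{cost}
\begin{center}
\def\arraystretch{1.3}
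\begin{tabular}{|c||c|c|c|c||c|c|}\hline
$q$ & $\rho(L_0)$ & $|E|$ & $d(K)$ & $|U|$ & \multicolumn{2}{c|}{$\rho(G)-\rho(H)$}\\ \cline{6-7}
 & & & & & $\nu=1$ & $\nu=2$\\ \hline
$2,3$ & 2 & 2 & 4 & 1 & 21 & 30\\
$4$ & 3 & 1 & 2 & 2 & 19 & 31\\
$\geq5$ & 9 & 1 & 2 & 1 & 21 & 29\\ \hline
\end{tabular}
\end{center}
\end{table}

If $\nu=1$, Theorem~\ref{finite}(a) gives $\rho(G)\leq49+21=70$. If $\nu=2$, then $H\cong\SL_n(q)$, and Theorem~\ref{finite}(b) gives $\rho(G)\leq25+31=56$. For $\widetilde A_2(2)$ and $\widetilde A_2(3)$ we have $K=1$, so Proposition~\ref{attach} and Theorem~\ref{finite}(d) give
$$\rho(G)\leq3+2+2+4+14=25.$$
By Proposition~\ref{two} and Lemma~\ref{tietze}, $G$ has a presentation with $2$ generators and at most $\rho(G)+2$ relations. The theorem follows.
\end{proof}

\end{document}
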